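\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[paper=a4paper,left=20mm,right=20mm,top=25mm,bottom=30mm]{geometry}
\setlist[enumerate]{topsep=0em,itemsep=0em,parsep=0em,label=$(\alph*)$}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\EKP}{EKP}
\DeclareMathOperator{\EIP}{EIP}
\DeclareMathOperator{\dimu}{\underline{dim}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{Lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{TheoremN}{Theorem}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}

\title{The equal kernels criterion by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_r$ be the Kronecker quiver with $r$ arrows and $q_{\Gamma_r}$ its Tits form. Bissinger proved that all indecomposable representations with a given root $\delta$ as dimension vector have the equal kernels property precisely when $q_{\Gamma_r}(\delta)+\delta_2-\delta_1\geq 1$. We give a short proof in which both implications come from one descent on dimension vectors. It uses only linear algebra and the basic properties of the Auslander-Reiten translation. Kac's Theorem and covering theory are not needed.
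\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $k$ be an algebraically closed field and $r\in\NN=\{1,2,\ldots\}$. The equal kernels and equal images properties come from the modular representation theory of elementary abelian $p$-groups, see \cite{CFS}. For a group of rank $r$ and modules of Loewy length at most $2$, Worch \cite{Wor} studied them by means of the quiver $\Gamma_r$ with arrows $\gamma_1,\ldots,\gamma_r\colon 1\to 2$. In that setting the characteristic of $k$ plays no role, and we allow it to be arbitrary.

Write $\rep(\Gamma_r)$ for the category of finite dimensional representations, and put $M^\alpha:=\sum_{i}\alpha_iM(\gamma_i)$ for $M\in\rep(\Gamma_r)$ and $\alpha\in k^r$. If all $M^\alpha$ with $\alpha\neq 0$ are injective, $M$ has the \textsf{equal kernels property}; if they are all surjective, it has the \textsf{equal images property}. Let $\underline{\EKP}(r)$ and $\underline{\EIP}(r)$ consist of the positive roots $\delta$ such that all indecomposable representations of dimension vector $\delta$ have the first, respectively the second, property. These sets are governed by the \textsf{Tits form} $q_{\Gamma_r}(a,b)=a^2+b^2-rab$:

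\begin{TheoremN}[Bissinger {\cite[4.10]{Bi1}}]
For $r\geq 1$ and a positive root $\delta$ of $\Gamma_r$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] $\delta\in\underline{\EKP}(r)\cup\underline{\EIP}(r)$.
\item[$(ii)$] $q_{\Gamma_r}(\delta)+|\delta_1-\delta_2|\geq 1$.
\end{enumerate}
\end{TheoremN}

In \cite{Bi1} the implication $(ii)\implies(i)$ is deduced, following Wiedemann \cite{Wie}, from Kac's Theorem \cite{Kac} for an auxiliary quiver with three vertices. The converse has two stages. First, covering theory and constructions from \cite{Bi2} reduce it to the roots $(a,\lfloor aL\rfloor)$, where $L=\frac12(r+\sqrt{r^2-4})$. These roots are then treated by an induction, which rests on estimates for $aL-b$ and an analysis of filtrations with regular factors.

We keep one ingredient of that induction: the extensions $0\to X\to M\to\tau^{-1}Y\to 0$ of \cite[4.9]{Bi1}, where $X$ is one of Worch's representations of dimension vector $(1,r-1)$, together with the fact that $M$ and $Y$ give the same value of $q_{\Gamma_r}(a,b)+b-a$. Two observations make this ingredient sufficient for the whole theorem.

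In Section \ref{S3} we read the construction backwards. Passing from $M$ to $\tau(M/Z)$, where $Z$ is generated by a vector in $\ker M(\gamma_1)$, preserves the condition that $\gamma_1$ has a kernel on \emph{every} indecomposable summand. This gives $(ii)\implies(i)$ without Kac's Theorem.

In Section \ref{S4} we strengthen the inductive hypothesis by keeping the kernel of $\gamma_1$ small. The extension $M$ is then automatically indecomposable, and its kernel is again small. The induction now applies to all roots in question and starts from a single Jordan block, so the coverings, the estimates and the filtrations all disappear. Section \ref{S5} contains the one-sided form of the criterion and an example.

\section{Preliminaries}

\noindent We assume $r\geq 2$ until Section \ref{S43}.

\subsection{The Auslander-Reiten translation}

The category $\rep(\Gamma_r)$ is hereditary, so $\Ext^1(U,-)$ is right exact. Let $\tau$ be its Auslander-Reiten translation, and let $(-)^\ast$ denote the $k$-dual. We use the following standard facts \cite[IV.2]{ASS}.
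\begin{enumerate}
\item[(T1)] $\tau$ is additive and vanishes on projectives. It induces a bijection, with inverse $\tau^{-1}$, from the isomorphism classes of non-projective indecomposables to those of non-injective indecomposables.
\item[(T2)] If $N$ has no non-zero projective summand, then $\dimu\tau N=\Phi_r(\dimu N)$. Here $\Phi_r(s,t)=((r^2-1)s-rt,\,rs-t)$ is the Coxeter transformation, an automorphism of $\ZZ^2$.
\item[(T3)] $\Hom(U,\tau N)\cong\Ext^1(N,U)^\ast\cong\Hom(\tau^{-1}U,N)$ for all $U,N\in\rep(\Gamma_r)$.
\end{enumerate}
The \textsf{dual} of $M$ is the representation $(M_2^\ast,M_1^\ast,(M(\gamma_i)^\ast)_i)$. Dualizing preserves indecomposability, swaps the entries of the dimension vector, and exchanges the equal kernels and equal images properties.

\subsection{The kernel of the first arrow}

Set $K(M):=\ker M(\gamma_1)$. Let $P(i)$ and $I(i)$ be the indecomposable projective and injective representations at the vertex $i$, and define $X$ by the minimal projective resolution
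\[0\to P(2)\xrightarrow{\ \gamma_1\ }P(1)\to X\to 0.\]
Then $\Hom(X,M)\cong K(M)$ for all $M$. The representation $X$ has dimension vector $(1,r-1)$ and is generated by the line $X_1=K(X)$, so it is indecomposable and not projective.

Applying the Nakayama functor shows that $W:=\tau X$ is the kernel of $I(2)\to I(1)$. Here $I(2)=(k^r,k)$, the arrows acting as the coordinate functions, $I(1)=(k,0)$, and the map is the first coordinate function. Thus $W_1$ has a basis $w_2,\ldots,w_r$, $W_2=kw$, and
\begin{equation}\label{W}
W(\gamma_i)w_j=\begin{cases}w,& i=j,\\ 0,& i\neq j\end{cases}\qquad(1\leq i\leq r,\ 2\leq j\leq r).
\end{equation}
The representations $X$ and $W$, and the idea of the next lemma, are due to Worch \cite{Wor}.

\begin{Lemma}\label{L:kernel}
For every $N\in\rep(\Gamma_r)$ we have:
\begin{enumerate}
\item $K(\tau N)\cong\Ext^1(N,X)^\ast$.
\item $K(N)\cong\Hom(W,\tau N)$.
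\item If $K(\tau N)=0$, then $K(N)=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $(a)$ and $(b)$ apply (T3) with $U=X$ and $U=W$, respectively. By \eqref{W}, the space $W_1=K(W)$ generates $W$. Hence $K(\tau N)=0$ forces $\Hom(W,\tau N)=0$, and $(c)$ follows from $(b)$.
\end{proof}

\subsection{A descent on dimension vectors}

We define $f\colon\ZZ^2\to\ZZ$ and $\theta\colon\ZZ^2\to\ZZ^2$ by
\[f(a,b):=q_{\Gamma_r}(a,b)+b-a,\qquad \theta(a,b):=\Phi_r(a-1,\,b-(r-1)).\]
Explicitly, $(x,y)=\theta(a,b)$ is determined by
\begin{equation}\label{theta}
b+y=ra-1,\qquad a+x=ry+1.
\end{equation}

\begin{Lemma}\label{L:descent}
Let $a,b\in\NN_0$ and $(x,y):=\theta(a,b)$.
\begin{enumerate}
\item $f(a,b)=a(a-1)-by=y(y+1)-ax=f(x,y)$.
\item If $a\leq(r-1)b$ and $b\leq(r-1)a$, then $f(a,b)\leq 0$.
\item If $b>(r-1)a$, then $y\leq a-2<b$ and $x\leq(r-1)y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
$(a)$ We have $f(s,t)=s(s-1)-t(rs-1-t)=t(t+1)-s(rt+1-s)$. By \eqref{theta}, the first expression equals $a(a-1)-by$ at both $(a,b)$ and $(a,y)$. The second equals $y(y+1)-ax$ at both $(a,y)$ and $(x,y)$.

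$(b)$ Since $f(0,0)=0$, we may assume $a,b\geq 1$. Let $a\leq b$. From $b\leq(r-1)a$ we get $y\geq a-1$, so $by\geq a(a-1)$ and $(a)$ applies. If $a>b$, then $f(a,b)<f(b,a)\leq 0$ by the case just treated.

$(c)$ By \eqref{theta} we have $y\leq a-2$, and hence $x=ry-(a-1)\leq(r-1)y$. Moreover $a\leq(r-1)a<b$.
\end{proof}

\section{An inequality forced by a kernel}\label{S3}

\noindent The next result yields $(ii)\implies(i)$. We allow decomposable representations so that the hypothesis survives the descent.

\begin{proposition}\label{P:down}
Let $M\in\rep(\Gamma_r)$ have dimension vector $(a,b)$ with $a\leq(r-1)b$. If $K(U)\neq 0$ for every indecomposable direct summand $U$ of $M$, then $f(a,b)\leq 0$.
\end{proposition}
\begin{proof}
We use induction on $b$. By Lemma \ref{L:descent}$(b)$ we may assume $b>(r-1)a$. Then $M\neq 0$, so $K(M)$ contains a non-zero vector. This vector generates a subrepresentation $Z\subseteq M$ which is a factor of $X$. Thus $\dimu Z=(1,j)$ with $j\leq r-1$. Put $N:=M/Z$.

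We claim that $K(\tau U)\neq 0$ for every indecomposable direct summand $U$ of $N$. Otherwise Lemma \ref{L:kernel} gives $K(U)=0$ and $\Ext^1(U,X)=0$. Right exactness yields $\Ext^1(U,Z)=0$, so the inclusion $U\to N$ lifts to $M$. The lift is a section of $M\to N\to U$. Hence $U$ is isomorphic to a direct summand of $M$, which contradicts $K(U)=0$.

By the claim and (T1), $N$ has no non-zero projective summand, and $K$ is non-zero on every indecomposable summand of $\tau N$. With $c:=b+(r-1)-j\geq b$ we obtain from (T2)
\[(x,y):=\dimu\tau N=\Phi_r(a-1,b-j)=\theta(a,c).\]
Lemma \ref{L:descent}$(c)$, applied to $(a,c)$, gives $y\leq a-2<b$ and $x\leq(r-1)y$. So the inductive hypothesis applies to $\tau N$, and $f(a,c)=f(x,y)\leq 0$. Finally $b+c\geq 2(r-1)a\geq ra$, whence
\[f(a,b)=f(a,c)-(c-b)(b+c+1-ra)\leq 0.\qedhere\]
\end{proof}

\section{Dimension vectors without the equal kernels property}\label{S4}

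\noindent We say that $M\in\rep(\Gamma_r)$ has a \textsf{small kernel} if
\[\dim_kK(M)=1\qquad\text{or}\qquad 0\neq K(M)\subseteq\ker M(\gamma_2).\]
In either case $M(\gamma_1)$ is not injective.

\subsection{The fundamental region}

The descent ends in the region of Lemma \ref{L:descent}$(b)$. Up to its boundary, this is the fundamental domain of $\Phi_r$ from which Ringel \cite{Ri2} starts his construction of tree modules. For our purpose the familiar argument with a Jordan block is enough.

\begin{Lemma}\label{L:base}
Let $a,b\in\NN$ with $a\leq(r-1)b$ and $b\leq(r-1)a$. Then some indecomposable representation of dimension vector $(a,b)$ has a small kernel.
\end{Lemma}
\begin{proof}
Suppose first that $a\leq b$. As $b\leq(r-1)a$, there are linear maps $g_2,\ldots,g_r\colon k^a\to k^b$ whose images span $k^b$, with $g_2$ injective. Let $J$ be the nilpotent Jordan block of size $a$, and define $M$ by
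\[M(\gamma_1):=g_2J,\qquad M(\gamma_i):=g_i\quad(2\leq i\leq r).\]
Then $K(M)=\ker J$ is a line. An endomorphism $(\varphi_1,\varphi_2)$ of $M$ satisfies $g_2\varphi_1J=\varphi_2g_2J=g_2J\varphi_1$. So $\varphi_1$ commutes with $J$ and therefore lies in the local algebra $k[J]$. Since the images of the $g_i$ span $k^b$, the map $\varphi_1$ determines $\varphi_2$. Hence $0$ and $1$ are the only idempotent endomorphisms, and $M$ is indecomposable.

If $a>b$, take the representation just constructed for $(b,a)$, dualize it, and interchange the first two arrows. The result is an indecomposable $M$ of dimension vector $(a,b)$ with $M(\gamma_1)=g_2^\ast$ and $M(\gamma_2)=J^\ast g_2^\ast$. Thus $K(M)\subseteq\ker M(\gamma_2)$, and $K(M)\neq 0$ because $a>b$.
\end{proof}

\subsection{Extensions with a small kernel}

\begin{proposition}\label{P:up}
Let $a,b\in\NN$ with $a\leq(r-1)b$ and $f(a,b)\leq 0$. Then some indecomposable representation of dimension vector $(a,b)$ has a small kernel.
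\end{proposition}
\begin{proof}
We again use induction on $b$. By Lemma \ref{L:base} we may assume $b>(r-1)a$. Then $r\geq 3$, since $r=2$ would give $f(a,b)=(b-a)^2+(b-a)>0$.

Let $(x,y):=\theta(a,b)$. Lemma \ref{L:descent} gives
\[by\geq a(a-1),\quad ax\geq y(y+1),\quad y\leq a-2<b,\quad x\leq(r-1)y,\quad f(x,y)\leq 0.\]
The first three inequalities show in turn that $y\geq 0$, $a\geq 2$, $y\geq 1$ and $x\geq 1$. By induction there is an indecomposable $Y$ of dimension vector $(x,y)$ with a small kernel. It is not injective, because $(1,0)$ and $(r,1)$ both violate $x\leq(r-1)y$. Hence $N:=\tau^{-1}Y$ is indecomposable, $\tau N\cong Y$, and $\dimu N=(a-1,b-(r-1))$.

We show that $\Hom(W,Y)=0$. Given a morphism $W\to Y$, let $u,u_2,\ldots,u_r$ be the images of $w,w_2,\ldots,w_r$. If $u\neq 0$, then by \eqref{W} the vectors $u_2,u_3$ are linearly independent elements of $K(Y)$, and $Y(\gamma_2)u_2\neq 0$. This is impossible for a small kernel. So $u=0$, and every $u_j$ is annihilated by all arrows. A non-zero $u_j$ would span a direct summand of dimension vector $(1,0)$, whereas $Y$ is indecomposable with $y\geq 1$. So the morphism is zero.

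Lemma \ref{L:kernel} now yields $K(N)=0$ and $\Ext^1(N,X)^\ast\cong K(Y)\neq 0$. Choose a non-split exact sequence
\[0\to X\to M\to N\to 0\]
and regard $X$ as a subrepresentation of $M$. Then $\dimu M=(a,b)$. Since $K$ is left exact, $K(M)=K(X)=X_1$ is a line, so $M$ has a small kernel.

Suppose that $M=M'\oplus M''$. The line $X_1=K(M')\oplus K(M'')$ lies in one of the summands, say in $M'$. It generates $X$, so $X\subseteq M'$ and $N\cong M'/X\oplus M''$. As the sequence does not split, $M'/X\neq 0$. Since $N$ is indecomposable, $M''=0$. Thus $M$ is indecomposable.
\end{proof}

\subsection{Proof of the main theorem}\label{S43}

For $r=1$ the indecomposable representations are $k\to 0$, $0\to k$ and $k\xrightarrow{\sim}k$. Their dimension vectors are the three positive roots, and each satisfies both $(i)$ and $(ii)$.

Let $r\geq 2$ and $\delta=(a,b)$. By duality we may assume $a\leq b$. Then $a\leq(r-1)b$, and $(ii)$ says that $f(a,b)\geq 1$.

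\smallskip
$(ii)\implies(i)$. Let $M$ be indecomposable with $\dimu M=\delta$, and let $\alpha\in k^r\setminus\{0\}$. Extend $\alpha$ to a basis $\alpha,\beta_2,\ldots,\beta_r$ of $k^r$. The maps $M^\alpha,M^{\beta_2},\ldots,M^{\beta_r}$ define a representation $M'$ with the same endomorphisms as $M$, so $M'$ is indecomposable. Since $f(a,b)\geq 1$, Proposition \ref{P:down} forces $\ker M^\alpha=K(M')=0$. Hence $\delta\in\underline{\EKP}(r)$.

\smallskip
$(i)\implies(ii)$. Suppose that $f(a,b)\leq 0$. Then $a\geq 1$, because $b\geq 1$ and $f(0,b)=b(b+1)$. Proposition \ref{P:up} provides an indecomposable $M$ with $\dimu M=\delta$ such that $M(\gamma_1)$ is not injective. As $a\leq b$, this map is not surjective either. Hence $\delta\notin\underline{\EKP}(r)\cup\underline{\EIP}(r)$. \qed

\section{Applications}\label{S5}

\noindent To separate the two properties we add a classical fact, which was not used above: every positive root $\delta$ of $\Gamma_r$ satisfies $q_{\Gamma_r}(\delta)\leq 1$ and is the dimension vector of an indecomposable representation \cite[Theorem 3]{Ri1}. This gives the version stated in the abstract of \cite{Bi1}.

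\begin{corollary}
A positive root $\delta$ of $\Gamma_r$ lies in $\underline{\EKP}(r)$ if and only if $q_{\Gamma_r}(\delta)+\delta_2-\delta_1\geq 1$.
\end{corollary}
\begin{proof}
For $\delta_1\leq\delta_2$ this is what Section \ref{S43} shows. For $\delta_1>\delta_2$ the inequality fails because $q_{\Gamma_r}(\delta)\leq 1$. In that case there is also an indecomposable $M$ of dimension vector $\delta$, and no $M^\alpha$ can be injective.
\end{proof}

\noindent The proof of Proposition \ref{P:up} is constructive, as the following example illustrates.

\begin{example}
Let $r=3$ and $\delta=(19,49)$, so that $f(\delta)=-1$. The descent is
\[(19,49)\overset{\theta}{\longmapsto}(3,7)\overset{\theta}{\longmapsto}(1,1).\]
Start with $Y=(k,k;0,1,0)$. A non-split extension $0\to X\to M'\to\tau^{-1}Y\to 0$ has a middle term of dimension vector $(1,2)+(2,5)=(3,7)$. A non-split extension $0\to X\to M\to\tau^{-1}M'\to 0$ then has a middle term of dimension vector $(1,2)+(18,47)=\delta$. For any such choices, $M$ is indecomposable and $M(\gamma_1)$ has rank $18$.
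\end{example}

\begin{thebibliography}{99}

\bibitem{ASS} I. Assem, D. Simson and A. Skowro\'nski, \emph{Elements of the Representation Theory of Associative Algebras, I}, London Math. Soc. Student Texts 65, Cambridge University Press, 2006.

\bibitem{Bi1} D. Bissinger, \emph{Dimension vectors with the equal kernels property}, arXiv:2003.07175.

\bibitem{Bi2} D. Bissinger, \emph{Indecomposable Jordan types of Loewy length $2$}, arXiv:1903.07523.

\bibitem{CFS} J. F. Carlson, E. M. Friedlander and A. Suslin, \emph{Modules for $\ZZ/p\times\ZZ/p$}, Comment. Math. Helv. 86 (2011), 609--657.

\bibitem{Kac} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory, II}, J. Algebra 78 (1982), 141--162.

\bibitem{Ri1} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra 41 (1976), 269--302.

\bibitem{Ri2} C. M. Ringel, \emph{Indecomposable representations of the Kronecker quivers}, Proc. Amer. Math. Soc. 141 (2013), 115--121; arXiv:1009.5635.

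\bibitem{Wie} M. Wiedemann, \emph{On real root representations of quivers}, PhD thesis, University of Leeds, 2008.

\bibitem{Wor} J. Worch, \emph{Categories of modules for elementary abelian $p$-groups and generalized Beilinson algebras}, J. London Math. Soc. (2) 88 (2013), 649--668; arXiv:1206.1556.

\end{thebibliography}

\end{document}
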